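\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{intro1}{Theorem \ref{thm:main}}
\newtheorem*{intro2}{Corollary \ref{cor:wall}}
\newtheorem*{intro3}{Corollary \ref{cor:bound}}
\newtheorem*{intro4}{Theorem \ref{thm:surfaces}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Mod}{\operatorname{Mod}}

\title{Trisection genus bounds the stabilization number}
\author{Claude}
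\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Wall, a closed simply connected smooth 4--manifold becomes a connected sum of complex projective planes after adding enough copies of $\CP\#\CPb$. We prove that the number of copies needed is bounded by a function of the trisection genus, even though one genus can carry infinitely many smooth structures on the same manifold. The result also holds for multisections with a given number of sectors. It is the closed 4--manifold version of a question of Aranda and Engelhardt about bridge multisections of knotted surfaces, and it answers their question for double branched covers. The main tool is a normal form theorem for 3--manifolds assembled from pieces of bounded complexity by arbitrary gluing maps.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A trisection presents a closed smooth 4--manifold by three handlebodies with a common boundary \cite{GK}, and a bridge trisection presents a surface in $S^4$ by three trivial tangles \cite{MZ}. Allowing more than three pieces leads to multisections \cite{IN} and bridge multisections \cite{IKLM}. The complexity of such a presentation is measured by the genus of the handlebodies or the bridge number of the tangles. These numbers control algebraic invariants, such as the rank of the fundamental group. We show that the genus also controls how far a smooth structure is from the standard one.

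The stabilization number of a surface in $S^4$ is the number of 1--handles needed to unknot it \cite{JKRS}. Aranda and Engelhardt asked how it is related to the bridge and patch numbers of a bridge multisection \cite[Question 1.1]{AE}. The corresponding invariant of a closed simply connected 4--manifold $X$ is the least number $u(X)$ such that
\[ X\,\#\,u(X)\big(\CP\#\CPb\big) \]
is diffeomorphic to a connected sum of copies of $\CP$ and $\CPb$. We call $u(X)$ the \emph{stabilization number} of $X$. It is finite by the work of Wall \cite{Wall}.

One stabilization is enough for many complex surfaces \cite{Moi} and for knot surgeries on elliptic surfaces \cite{Bay}; see also \cite{BSu}. For manifolds with boundary, one copy of $S^2\times S^2$ need not be enough \cite{Kang}. The upper bounds just mentioned rely on how the manifolds are constructed. A general bound in terms of the size of a diagram exists for trivial reasons, since there are finitely many diagrams of each size, and Kamada gave an explicit bound of this kind for surface braids \cite{Kam}. A bound on the genus is a much weaker hypothesis. It leaves infinitely many diagrams, and even infinitely many exotic copies of one manifold \cite{BSa}. Our main result is that it suffices.

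\begin{intro1}
For all $g$ and $n$ there is a number $k$ such that every closed simply connected 4--manifold $X$ with a genus--$g$ $n$--section has $u(X)\leq k$. The same bound holds if $X$ is simply connected and is obtained by surgery on at most $g$ circles from a manifold with such a multisection.
\end{intro1}

Taking $n=3$ gives uniform versions of Wall's stabilization theorem and of Rokhlin's cobordism theorem.

\begin{intro2}
For every $g$ there is a number $k$ such that any two homeomorphic closed simply connected 4--manifolds of trisection genus at most $g$ become diffeomorphic after adding $k$ copies of $\CP\#\CPb$. If they are not spin, the same holds with $S^2\times S^2$.
\end{intro2}

\begin{intro3}
For every $g$ there is a number $k$ such that every closed oriented 4--manifold with signature zero and trisection genus at most $g$ bounds a 5--manifold with at most $k$ handles.
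\end{intro3}

Theorem \ref{thm:main} can also be read as a lower bound for trisection genus that depends on the smooth structure: in any family on which $u$ is unbounded, the genus is unbounded. For instance, if trisection genus is additive, as conjectured in \cite{LM}, then it equals $b_2$ for simply connected manifolds, and so $u$ is bounded by a function of $b_2$.

For knotted surfaces we obtain the following answer to the question of Aranda and Engelhardt at the level of branched covers.

\begin{intro4}
For all $b$ and $n$ there is a number $k$ with the following property. If a connected surface $F\subset S^4$ has a $b$--bridge $n$--section, then adding at most $k$ 1--handles to $F$ gives a surface whose double branched cover is diffeomorphic to that of an unknotted surface.
\end{intro4}

The proof of Theorem \ref{thm:main} is an induction on the genus of a generalized multisection, which we call a \emph{book}. Most of the central surface can be traded for surfaces of lower genus by filling loops in the curve graph. What remains is a collection of products $Y\times I$ along which two handlebodies stay close in the curve graph for a long time. The two ends of such a product describe the 3--manifold $Y$ in two unrelated ways, and the main difficulty is to connect these descriptions in a bounded number of steps. We do this in Section \ref{sec:templates}, where we show that such descriptions have a normal form that cannot drift along arbitrarily long sequences of moves.

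Several ideas come from earlier work. The observation that the cost of a long sequence of surgeries need not accumulate (Proposition \ref{prop:catalyst}) is modeled on Baykur and Sunukjian \cite{BSu}. The shortening argument in Section \ref{sec:layouts} follows the pattern of Ol'shanskii \cite{Ols} and Bowditch \cite{Bow}. Our templates resemble the gluings studied by Brock, Minsky, Namazi, and Souto \cite{BMNS}, and their uniqueness is in the spirit of Johnson, Minsky, and Moriah \cite{JMM}, although our proof is different. Lemma \ref{lem:guides} draws on Masur and Minsky \cite{MM04} and Masur and Schleimer \cite{MS}.

Our results have three limitations. The constants are not effective. For spin manifolds, we do not obtain a bound for stabilization by $S^2\times S^2$. Finally, our cobordisms need not descend to $S^4$, so we do not settle the question of \cite{AE} for the surface itself.

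\begin{question}
In Theorem \ref{thm:surfaces}, can the resulting surface be taken to be unknotted?
\end{question}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}

All manifolds are smooth and compact, and those of dimension three and four are oriented.

\subsection{Multisections}\label{sec:multi}
A \emph{genus--$g$ $n$--section} of a closed connected 4--manifold $X$ is a decomposition into 1--handlebodies $X_1,\dots,X_n$ arranged cyclically around a closed surface $\Sigma$ of genus $g$. Consecutive sectors meet in handlebodies $H_j$ bounded by $\Sigma$, and $\partial X_j=H_j\cup H_{j+1}$. By Waldhausen's theorem \cite{Wald}, for each $g$ there are only finitely many triples $(X_j,H_j,H_{j+1})$ up to diffeomorphism. Thus all the complexity of $X$ lies in the gluing maps.

\subsection{Sequences}
Theorem \ref{thm:main} will be proved by contradiction, so we need language for sequences of examples. Fix a nonprincipal ultrafilter on $\mathbb N$. From here to the end of Section \ref{sec:lower}, every object that is not called \emph{fixed} is a sequence of objects indexed by $i\in\mathbb N$, and assertions are meant to hold for almost every $i$. A number is \emph{finite} if it is bounded for almost every $i$, and \emph{infinite} otherwise. The phrase ``finitely many'' has the same meaning.

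There are countably many diffeomorphism types of manifolds carrying finitely many submanifolds. Number them, and call the number assigned to an object its \emph{size}. An object is \emph{standard} if its size is finite, that is, if it is diffeomorphic to a fixed object. A choice of such a diffeomorphism is a \emph{marking}. Markings depend on $i$, and this matters: a fixed handlebody with one meridian is standard, but with two meridians it need not be.

A \emph{long sequence} $(P_t)_{0\leq t\leq T}$ consists of a sequence of length $T_i$ for each $i$. The numbers $t$ and $T$ may be infinite. A set or function of $t$ is \emph{internal} if it is defined separately for each $i$. We use two facts.
\begin{enumerate}[label=(S\arabic*)]
\item An internal function whose values are all finite is bounded by a fixed number.
\item A decreasing sequence $A_1\supset A_2\supset\cdots$ of nonempty internal sets has nonempty intersection.
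\end{enumerate}
The first follows by taking the maximum for each $i$, and the second is a diagonal argument.

\subsection{Curve graphs}
Let $Z$ be a fixed connected orientable surface of genus $h$ with $p$ boundary components. Its \emph{level} is $4h+p$. The surfaces of level at most three are the sphere, the disk, the annulus, and the pair of pants. If the level is at least four, the \emph{curve graph} $\Ccal(Z)$ has a vertex for each isotopy class of essential non-peripheral curves, and an edge for each pair with the least possible intersection number. It is connected and hyperbolic \cite{MM99}. Cutting along such a curve, or capping a boundary circle with a disk, lowers the level.

A \emph{chain} is a finite sequence of vertices of $\Ccal(Z)$ in which consecutive curves have finite intersection number.

\begin{lemma}\label{lem:chains}
Any two chains with the same first and last curves are related by finitely many insertions and deletions of single curves, passing through chains with the same first and last curves.
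\end{lemma}
\begin{proof}
Two curves with finite intersection number are joined by a finite path in $\Ccal(Z)$ whose vertices have finite pairwise intersection numbers. So it is enough to fill every loop of finite length by a disk with finitely many cells, where the vertices of each cell have finite pairwise intersection numbers. If $3h+p\geq 6$, the curve complex satisfies a linear combinatorial isoperimetric inequality \cite[Thm 4.1]{Webb}, and triangles suffice.

In the other cases, split the loop along shortcuts until it is isometrically embedded. If $3h+p\leq 4$, then $\Ccal(Z)$ is the Farey graph and the loop is a triangle. If $3h+p=5$, the graph has no cycles of length three or four. Hence the vertices of the loop that miss a given proper subsurface or annulus $W$ are consecutive. The remaining vertices form a path, so their projections to $W$ have diameter bounded in terms of the length of the loop \cite[Lem 2.3]{MM00}. Curves with bounded projections have bounded intersection number \cite{CR}. Thus the loop itself can serve as a cell.
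\end{proof}

\subsection{Blocks}\label{sec:blocks}
A \emph{block} is a 3--manifold $N$ with disjoint curves in $\partial N$, called \emph{sutures}. The components of $\partial N$ cut along the sutures are its \emph{sides}, and each suture must border two different sides. Two sides are \emph{parallel} if they are the ends of a product $Z\times I$ embedded in $N$. We write $\Mod(N)$ for the group of orientation-preserving mapping classes that preserve each side and each suture. A block is \emph{normal} if it is irreducible, has no sphere in its boundary, and has no suture that bounds a disk.

We recall the structure of a fixed normal block.
\begin{enumerate}[label=(F\arabic*)]
\item Each compressible side $Z$ is the outer boundary of a compression body $V_Z$ that contains all its compressing disks up to isotopy. These compression bodies are disjoint and unique up to isotopy, and their complement $N_0$ has incompressible sides \cite{Bon,CM}.
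\item The block $N_0$ has a characteristic submanifold, unique up to isotopy, made of $I$--bundles and Seifert pieces. Every essential annulus with boundary in the sides is isotopic into it \cite{JS,Joh}. The twists along annuli and tori generate a subgroup of finite index in $\Mod(N_0)$ \cite[Cor 27.6]{Joh}.
\end{enumerate}

\begin{lemma}\label{lem:guides}
Let $N$ be a fixed normal block. Each side $Z$ of level at least four has a $\Mod(N)$--invariant graph $\Dcal_Z$, called its \emph{guide}, whose vertices are curves in $Z$ and which has the following properties.
\begin{enumerate}
\item Any two vertices are joined by a path in $\Dcal_Z$ that stays within a fixed distance of a geodesic between them in $\Ccal(Z)$.
\item For any collection of sides, no two of them parallel, $\Mod(N)$ has finitely many orbits on tuples made of one vertex or edge from each guide.
\end{enumerate}
\end{lemma}
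\begin{proof}
There are four cases.

(i) $Z$ is compressible. Let $\Dcal_Z$ be the graph of meridians, with edges joining disjoint ones. Given two meridian disks, surger the first repeatedly along outermost arcs of the second. Since no suture bounds a disk, this gives a path in $\Dcal_Z$. It can be chosen to be a nested curve replacement sequence, and such sequences stay uniformly close to a geodesic \cite{MM04}. The diffeomorphisms supported in $V_Z$ have finitely many orbits of vertices and edges, because a disk system cuts $V_Z$ into balls and a product over the inner boundary in one of finitely many patterns.

(ii) $Z$ is an entire end of a product $I$--bundle in the characteristic submanifold. Let $\Dcal_Z=\Ccal(Z)$.

(iii) $Z$ is the entire end of a twisted $I$--bundle over a surface $Z'$ in the characteristic submanifold. The vertices of $\Dcal_Z$ are the components of lifts of curves in $Z'$, and two are joined if their intersection number is at most a large fixed constant. For (1), join two hyperbolic structures on $Z'$, in which the given curves are short, by a Teichm\"uller geodesic, and choose a curve of bounded length at each integer time. The lifts of these curves stay close to a geodesic of $\Ccal(Z)$ by \cite{MM99}; compare \cite[Sec 6]{MS}. If $Z'$ is a Klein bottle, the guide is finite.

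(iv) Otherwise $\Mod(N)$ preserves a finite nonempty set of curves in $Z$, and $\Dcal_Z$ is the complete graph on this set. Indeed, if the characteristic submanifold meets $Z$ in a surface with a non-peripheral boundary curve, take all such curves. If $Z$ is a torus in a Seifert piece, take the fiber. In the remaining case the twists in (F2) act trivially on $\Ccal(Z)$, so every orbit is finite.

For (2), first move the curves on sides of types (ii) and (iii) into a finite set, using diffeomorphisms of the $I$--bundles extended over the compression bodies. Apart from a parallel side, this can affect only sides of types (i) and (iv). Then do the same for each side of type (i) by a diffeomorphism supported in $V_Z$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Normal forms for 3--manifolds}\label{sec:templates}

\subsection{Templates}
\begin{definition}
A \emph{template} $\tau$ is a closed 3--manifold $Y$, possibly disconnected, together with finitely many disjoint connected orientable surfaces, called \emph{faces}, such that the block $N(\tau)$ is standard. Here $N(\tau)$ is $Y$ cut open along the faces, and its sutures are the boundaries of the faces. A face $Z$ is \emph{removable} if the block of the remaining faces, with $Z$ inside it, is standard. An \emph{elementary move} erases a removable face, or does the reverse.
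\end{definition}

Each face $Z$ gives two sides $Z_\pm$ of the block. No bound is placed on the map that glues them.

Let $Z$ be a face of level at least four and write $N=N(\tau)$. A chain $c_0,\dots,c_r$ in $Z$ is \emph{admissible} if $N$, together with $c_0\subset Z_-$ and $c_r\subset Z_+$, is standard. The \emph{layer} of a curve is the complement in $Z$ of an open annulus around it. To \emph{break} $Z$ along the chain, replace it by the components of the layers of $c_0,\dots,c_r$, placed in this order in parallel copies of $Z$.

\begin{lemma}\label{lem:layers}
Let $c_0,\dots,c_r$ be an admissible chain in $Z$.
\begin{enumerate}[label=(\alph*)]
\item Breaking $Z$ gives a template, and is a finite sequence of elementary moves.
\item An insertion or deletion as in Lemma \ref{lem:chains} changes the broken template by elementary moves on layers. So does adding a curve $d$ at one end of the chain, provided that $(N,c_0,c_r,d)$ is standard.
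\item If a side of $Z$ is parallel to a side of another face, the layers can all be erased by elementary moves.
\end{enumerate}
\end{lemma}
\begin{proof}
The region between consecutive layers is a product $Z\times I$ with a curve at each end. It is standard because the two curves have finite intersection number. The block of the broken template is glued from these products and $(N,c_0,c_r)$ along annuli. There are only finitely many ways to glue along an annulus, so this block is standard. The same reasoning applies when one of the pieces contains an extra layer, provided that the curves in that piece are jointly standard. This proves (b). For (a), add the layers in order next to $Z_-$, and then erase $Z$. For (c), erase the layers starting from the one nearest the other face. Each of them lies in a product carrying two consecutive curves of the chain, except the last, which lies in a piece carrying just one end of the chain.
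\end{proof}

Two admissible chains may be infinitely far apart in $\Ccal(Z)$. They are nevertheless connected in the following weak sense.

\begin{lemma}\label{lem:two}
Suppose that $N$ is normal. The templates obtained by breaking $Z$ along two admissible chains are joined by a long sequence of templates on $Y$, in which consecutive terms differ by finitely many elementary moves on layers of $Z$.
\end{lemma}
\begin{proof}
Fix a marking of $N$, and identify both sides with $Z$. By Lemma \ref{lem:layers}(b), we may extend the chains so that they run from $a$ to $b$ and from $a'$ to $b'$, where $a,a'\in\Dcal_{Z_-}$ and $b,b'\in\Dcal_{Z_+}$. If the two sides are parallel, the product between them defines a monodromy $\phi$ of $Z$, and we also arrange that $b=\phi(a)$ and $b'=\phi(a')$.

We claim that there are long paths $(a_t)$ from $a$ to $a'$ and $(b_t)$ from $b$ to $b'$ in the two guides, possibly with pauses, such that $d(a_t,b_t)$ is finite for every $t$. If the sides are parallel, let $a_t$ follow a geodesic and put $b_t=\phi(a_t)$. The claim then follows from hyperbolicity. Otherwise, the geodesics $[a,a']$ and $[b,b']$ are at finite Hausdorff distance, so by Lemma \ref{lem:guides}(1) each vertex of $[a,a']$ is at finite distance from both guides. Choose nearest vertices in the two guides. Consecutive choices are at finite distance, so Lemma \ref{lem:guides}(1) joins them by paths of finite diameter. Following these paths alternately proves the claim.

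Let $\gamma_t$ be a geodesic from $a_t$ to $b_t$. By Lemma \ref{lem:guides}(2), applied to one side only in the parallel case, $(N,a_t,a_{t+1},b_t,b_{t+1})$ is standard. Hence $\gamma_t$ is admissible, and adding $a_{t+1}$ and $b_{t+1}$ at its ends is achieved by elementary moves. The resulting chain has the same ends as $\gamma_{t+1}$. Now apply Lemmas \ref{lem:chains} and \ref{lem:layers}(b). These lemmas also relate the first and last geodesics to the given chains.
\end{proof}

\subsection{Reductions}
The \emph{prime form} of a template is obtained by erasing its disk and sphere faces, and replacing its block by the disjoint union of those irreducible summands that have nonempty boundary. The gluing maps are kept. By uniqueness of prime decompositions, the result is well defined up to diffeomorphism. For the rest of this section we pass to the prime form after every operation, and we identify diffeomorphic templates. Since the decomposing spheres can be chosen to be standard in any given marking, removable faces and admissible chains remain so in the prime form.

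\begin{definition}
A \emph{reduction} of a template is one of the following operations.
\begin{itemize}
\item[(C)] If a suture bounds a disk in the block, add this disk to the corresponding face.
\item[(A)] Erase a removable annulus.
\item[(P)] Replace a pair of pants by collars of its three boundary circles.
\item[(B)] Break a face along an admissible chain.
\end{itemize}
A \emph{$k$--reduction} is (C) applied to any face, or another reduction applied to a face of level at most $k$. A \emph{$k$--reduct} of $\tau$ is the result of finitely many $k$--reductions. It is a \emph{$k$--normal form} if it admits no further $k$--reduction.
\end{definition}

Every reduction replaces one face by faces of lower level, so normal forms exist. Reductions do not raise the genus of faces.

\begin{lemma}\label{lem:reductions}
Every reduction is a finite sequence of elementary moves, followed by passage to the prime form. Conversely, erasing a removable face of level at most $k$ is a finite sequence of $k$--reductions.
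\end{lemma}
\begin{proof}
For (C) and (P), add the new faces parallel to the old one and then erase the old one. In (C) this uses that the disk is unique up to isotopy, and so is standard in every marking. For (B), use Lemma \ref{lem:layers}(a). For the converse, apply (P), or break the face along a single curve that is standard together with it. The new faces are removable and have lower level, so we can induct.
\end{proof}

We now come to the main result of this section. Its second part is not a formal consequence of the first, because a long sequence may have infinitely many steps.

\begin{theorem}\label{thm:normal}
The following hold for every $k\geq 1$.
\begin{itemize}
\item[$(U_k)$] Every template has a unique $k$--normal form, and elementary moves on faces of level at most $k$ do not change it.
\item[$(R_k)$] If consecutive terms of a long sequence of templates have the same $k$--normal form, then all its terms do.
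\end{itemize}
\end{theorem}
\begin{proof}
For $k=1$ the only reduction is (C). Capping disks are unique and can be made disjoint, so the normal form is unique and is defined separately for each $i$. This gives $(U_1)$ and $(R_1)$. Now assume $(U_{k-1})$ and $(R_{k-1})$.

\medskip\noindent\emph{Proof of $(U_k)$.}
The second assertion follows from the first and Lemma \ref{lem:reductions}. By induction on the multiset of levels of the faces, assume that every proper reduct of $\tau$ has a unique normal form. Say that two $k$--reductions of $\tau$ \emph{agree} if their results have the same normal form. We must show that any two agree. This is clear if they \emph{commute}, meaning that each can be applied after the other with the same result. Write $N=N(\tau)$.

\emph{Case 1: some suture of a face $Z$ bounds a disk.} It suffices to show that this capping agrees with every other reduction. The disk is standard in every marking of $N$, so the capping commutes with the reductions of other faces. It also commutes with, or has the same result as, any other capping.

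Let $Z'$ be the capped face. If $Z$ is an annulus, then (C) and (A) both erase it. If $Z$ is a pair of pants, then (P) followed by capping leaves two parallel copies of the annulus $Z'$, and one of them is removable. Finally, suppose that we break $Z$. We can then cap all the layers by parallel disks. If no curve of the chain is peripheral in $Z'$, the result is a breaking of $Z'$. Otherwise some layer consists of a copy of $Z'$ and an annulus parallel to its boundary. The other layers can be erased as in Lemma \ref{lem:layers}(c), and then the annulus is removable. In every case we reach a reduct of the capped template.

From now on $N$ is normal. The reduction (P) commutes with all other reductions, so only (A) and (B) remain.

\emph{Case 2: both reductions break the same face.} By Lemma \ref{lem:two} and $(U_{k-1})$, their results are joined by a long sequence in which consecutive terms have the same $(k-1)$--normal form. By $(R_{k-1})$ the two reductions agree. In the remaining cases we may therefore change our chains at will.

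\emph{Case 3: the reductions apply to different faces $Z_1$ and $Z_2$ that have parallel sides.} By Lemma \ref{lem:layers}(c), the result of reducing $Z_j$ reduces further to the template with $Z_j$ erased. The two templates obtained in this way are isotopic.

\emph{Case 4: the reductions apply to different faces with no parallel sides.} We find a marking of $N$ in which the data of both reductions are standard, and it follows that they commute.

If both reductions are of type (B), extend the chains so that their ends lie in the guides, as in the proof of Lemma \ref{lem:two}. Then Lemma \ref{lem:guides}(2) provides the marking.

An annular face gives a torus in $\partial N$ with a suture slope $\lambda$ and a meridian $\mu$. It is removable exactly when $(N,\mu)$ is standard. In a given marking, $\mu=\mu_0+m\lambda$ with $\mu_0$ fixed, and $\Mod(N)$ acts on $m$ by translations. If the face is removable and $m$ is infinite, this action is nontrivial. By (F2), it is then nontrivial on the twist along some fixed annulus $Q\subset N$ with boundary in the sides, so a power of this twist makes $m$ finite.

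Suppose that the other face is also an annulus. Then $Q$ does not meet it, since the two faces have no parallel sides. So we can make $m$ finite for each face without affecting the other. Suppose instead that the other face is broken. Start with a marking in which the ends of its chain are standard. If $Q$ meets a side of that face in a non-peripheral curve, extend the chain so that it ends at this curve. The twist along $Q$ now preserves both ends of the chain, and again we obtain the marking. This proves $(U_k)$.

\medskip\noindent\emph{Proof of $(R_k)$.}
Let $(\tau_t)$ be the long sequence. The \emph{weight} of a template is the number of its faces of level at least $k$. No $k$--reduction raises the weight, and one that preserves the weight is a $(k-1)$--reduction. For each $i$, the \emph{cost} of a sequence of reductions is the sum of the sizes of the blocks and data involved. Thus the reducts of a template are the results of sequences of finite cost, and having a reduct of a given weight and cost is an internal condition.

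Let $\nu(t)$ be the weight of the $k$--normal form of $\tau_t$. These numbers are bounded by (S1), so they have a maximum $\nu=\nu(t_0)$. Every $\tau_t$ has a $k$--reduct of weight at most $\nu$. Let $\sigma_t$ be one of least cost, chosen separately for each $i$. Put
\[ M=\{t:\nu(t)=\nu\}=\bigcap_{C\in\mathbb N}\{t:\tau_t\text{ has no $k$--reduct of weight less than $\nu$ and cost at most }C\}. \]
This is a countable intersection of internal sets. For $t\in M$, no further reduction lowers the weight of $\sigma_t$. Hence its $(k-1)$--normal form is the $k$--normal form of $\tau_t$. If $t\in M$ and $t'=t\pm1$, then $t'\in M$ by hypothesis, and so $\sigma_t$ and $\sigma_{t'}$ have a common $(k-1)$--reduct. By (S2), there is a fixed $C_0$ such that this common reduct can be reached at cost at most $C_0$ for all $t\in M$.

Let $J$ be the largest interval containing $t_0$ on which consecutive terms of $(\sigma_t)$ have a common $(k-1)$--reduct of cost at most $C_0$. This interval is internal. By $(R_{k-1})$, the templates $\sigma_t$ with $t\in J$ all have the same $(k-1)$--normal form. So the corresponding $\tau_t$ have the same $k$--normal form as $\tau_{t_0}$, and $J\subset M$. By the choice of $C_0$, any neighbor of an endpoint of $J$ also lies in $J$. Hence $J$ is the entire index set.
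\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bounded cobordism}

For a closed 4--manifold $X$, let $m(X)$ be the sum of its Betti numbers and the least number of circles that normally generate the fundamental groups of its components. We say that $X$ is \emph{small} if $m(X)$ is finite. A surgery of any index takes small manifolds to small manifolds. Every 4--manifold in Sections \ref{sec:books} and \ref{sec:lower} is glued from finitely many standard manifolds with corners along their faces. Such a manifold has a decomposition with finitely many handles, so it is small if it is closed.

\begin{definition}
Two small 4--manifolds are \emph{equivalent} if they are joined by a long sequence of small 4--manifolds, in which each step is a surgery or adds or removes a component $\CP$ or $\CPb$. A manifold is \emph{trivial} if it is equivalent to the empty manifold.
\end{definition}

By (S1), if consecutive terms of a long sequence are equivalent, then so are its first and last terms. Standard manifolds are trivial, since $\CP$ generates the oriented cobordism group.

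\begin{lemma}\label{lem:replace}
Let $X=A\cup B$ be small, where $B$ has finitely many handles, and let $B'$ have the same boundary as $B$. If $\overline B\cup B'$ is trivial, then $X$ is equivalent to $A\cup B'$.
\end{lemma}
\begin{proof}
Attaching $B\times I$ gives a cobordism with finitely many handles from $X\sqcup(\overline B\cup B')$ to $A\cup B'$.
\end{proof}

\begin{lemma}\label{lem:standard}
A closed manifold obtained by gluing finitely many standard 4--manifolds along boundary components, by arbitrary diffeomorphisms, is trivial.
\end{lemma}
\begin{proof}
The mapping class group of a closed orientable 3--manifold is finitely generated \cite{HM,HoM}. So each gluing map can be changed to a fixed one by a long sequence of multiplications by fixed generators. Each multiplication replaces a collar $Y\times I$, and the union of the old and new collars is the mapping torus of a generator. This mapping torus is standard, so Lemma \ref{lem:replace} applies. The last manifold in the sequence is standard.
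\end{proof}

\begin{proposition}\label{prop:catalyst}
If $X$ is trivial and simply connected, then $u(X)$ is finite.
\end{proposition}
\begin{proof}
Let $(X_t)$ be a long sequence from $X$ to the empty manifold. By (S1), $m(X_t)$ is at most a fixed number $m\geq1$. Fix $K$ much larger than $m$, and define $\widehat X_t$ as follows. Take the connected sum of $S^4$ and the components of $X_t$. Make it simply connected by surgery on at most $2m$ circles. Then add copies of $\CP$ and $\CPb$ until $b^+=b^-=K$.

The result does not depend on the circles. Given two choices, we may make them disjoint and do surgery on both. Surgery on a circle in a simply connected manifold adds a summand $S^2\times S^2$ or $\CP\#\CPb$, and these two summands become diffeomorphic after adding $\CP$. So using both sets of circles gives the same manifold $\widehat X_t$ as using either one.

It follows that $\widehat X_t$ is unchanged by surgery on a circle, since that circle can be included in our choice. Surgery on a 0--sphere changes the connected sum of the components by at most a summand $S^1\times S^3$, which surgery on a circle removes. Every other step is the inverse of one of these, or adds or removes a component $S^4$, $\CP$, or $\CPb$. Hence all the $\widehat X_t$ are diffeomorphic to $K(\CP\#\CPb)$. At $t=0$ we need no circles, so $u(X)\leq K$.
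\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Books and movies}\label{sec:books}

We use two generalizations of multisections. The first keeps the central surface, but allows it to be disconnected and allows other pieces in place of handlebodies.

\begin{definition}
A \emph{book} is a closed 4--manifold with the following data. The \emph{binding} is a closed orientable surface with a product neighborhood, whose components we write as $\Sigma\times D^2$. The \emph{pages} are finitely many disjoint two-sided 3--manifolds, properly embedded in the exterior of the binding. Their boundaries are unions of surfaces $\Sigma\times\{\theta\}$ with $\theta\in\partial D^2$, and there is at least one such surface for each component of the binding. Cutting the exterior along the pages gives the \emph{sectors}. We require that the sectors, with the pages marked in their boundaries, are standard. The \emph{genus} of the book is the largest genus of a component of its binding.
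\end{definition}

By Section \ref{sec:multi}, a genus--$g$ $n$--section with $g$ and $n$ finite is a book of genus $g$.

\begin{definition}
A \emph{movie} is a finite sequence of templates in which each step is a diffeomorphism, an elementary move, or a surgery of any index along a framed sphere that is standard in the block. Its \emph{trace} is the resulting cobordism, and its \emph{genus} is the largest genus of a face. A movie is \emph{closed} if its first and last templates are equal. In that case we glue the two ends of the trace.

A \emph{long movie} may also contain finitely many \emph{long steps}. A long step replaces one template on $Y$ by another that is joined to it by a long sequence of templates on $Y$, in which consecutive terms differ by finitely many elementary moves. Its trace is $Y\times I$, and the faces in the long sequence count towards the genus.
\end{definition}

Attaching a standard 4--manifold along a standard submanifold of the block is the trace of a movie. In particular, a movie leads from any template to its prime form, and by Lemma \ref{lem:reductions} to any of its reducts.

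\begin{proposition}\label{prop:movie-book}
The trace of a closed movie of genus $h$ is equivalent to a book of genus at most $h$.
\end{proposition}
\begin{proof}
At one moment of the movie, add a parallel copy of each face and then erase the original. Now every face is created at some time and erased at a later time.

Next we make the faces closed. Just before a face $Z$ is created, do surgery on its boundary circles with the framing given by $Z$. Use the capped-off surface in place of $Z$ during its lifetime, and undo the surgeries just after it is erased. The effect on the blocks is to attach 2--handles along the sutures of $Z$, so the result is again a movie. Its trace differs from the original by one surgery on a circle for each component of $\partial Z$.

A closed face $\Sigma$, thickened to $\Sigma\times I$, sweeps out a copy of $\Sigma\times D^2$ during its lifetime. Take these as the neighborhoods of the binding, and take the blocks as pages. Each sector is the trace of a single step on a block, and so is standard.
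\end{proof}

\begin{lemma}\label{lem:product}
If $\tau$ is a template on $Y$, then $Y\times I$ is the trace of a movie from the empty template to $\overline\tau\sqcup\tau$ whose faces are copies of faces of $\tau$.
\end{lemma}
\begin{proof}
We describe the movie backwards. Attach $N(\tau)\times I$ to the two copies of the block. For each face $Z$, what remains is the boundary of $Z\times D^2$ with two parallel copies of $Z$ as faces. Erase them one after the other, and attach $Z\times D^2$.
\end{proof}

The next statement is where Theorem \ref{thm:normal} is used.

\begin{proposition}\label{prop:long}
Suppose that every closed movie of genus at most $h$ has trivial trace. Then so does every closed long movie of genus at most $h$.
\end{proposition}
\begin{proof}
Let $X$ be the trace, and let $(\tau_t)_{0\leq t\leq T}$ be the sequence of templates in a long step. By (S1), the levels of their faces are at most a fixed $k$. By Theorem \ref{thm:normal}, all the $\tau_t$ have the same $k$--normal form. Hence for each $t$ there is a movie of genus at most $h$ from $\tau_0$ to $\tau_t$. Choose one of least total size, separately for each $i$, taking the constant movie for $t=0$. Let $B_t$ be its trace. Both ends of $B_t$ are identified with $Y$, so we can replace the product $Y\times I\subset X$ by $B_t$. Call the result $X_t$.

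The manifold $\overline{B_t}\cup B_{t+1}$ is the trace of a closed movie: go from $\tau_0$ to $\tau_{t+1}$, pass to $\tau_t$ by elementary moves, and return to $\tau_0$. It is therefore trivial, and $X_t$ is equivalent to $X_{t+1}$ by Lemma \ref{lem:replace}. So $X=X_0$ is equivalent to $X_T$, which is the trace of a closed long movie with one fewer long step. Repeat until no long steps remain.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lowering the genus}\label{sec:lower}

In this section $X$ is a book of genus $g\geq1$. We show that it is equivalent to the trace of a closed long movie of genus less than $g$. A component of the binding, or of the boundary of a page, is called \emph{top} if it has genus $g$.

\subsection{Simplifying the pages}
Choose markings of the sectors. A page then has two identifications with a fixed model $N$, one from each adjacent sector. They differ by a \emph{gluing map} $x\colon N\to N$, which we may take to preserve each boundary component.

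We can change a book in two ways. First, if $x=x_1x_2$, we can \emph{split} the page into two parallel copies, with gluing maps $x_1$ and $x_2$ and a product sector between them.

Second, let $N'$ be a fixed 3--manifold with the same boundary as $N$, and let $x'$ be a diffeomorphism of $N'$ that equals $x$ on the boundary. Choose a fixed cobordism $W$ from $N$ to $N'$ that is a product over the boundary. Replace a neighborhood $N\times I$ of the page by two copies of $W$ glued by $x'$, and add these copies to the adjacent sectors. We obtain a book in which $(N',x')$ has been \emph{substituted} for $(N,x)$. The union of the old and new pieces consists of two copies of $W$ glued along their boundaries. So the two books are equivalent, by Lemmas \ref{lem:replace} and \ref{lem:standard}.

\begin{lemma}\label{lem:pages}
The book $X$ is equivalent to one with the same binding in which each connected page with a top side has one of the following types.
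\begin{enumerate}
\item A \emph{product page} is a product $\Sigma\times I$.
\item A \emph{free page} is a handlebody or a twisted $I$--bundle.
\item A \emph{marked page} carries, on each top side, a curve that is standard in the markings of both adjacent sectors.
\end{enumerate}
\end{lemma}
\begin{proof}
Substitute for each page the disjoint union of its irreducible summands with nonempty boundary. This is possible by uniqueness of prime decompositions. Let $N$ be a connected page that has a top side and is not an $I$--bundle. It is a normal block without sutures.

A top side of $N$ cannot be of type (ii) or (iii) in the proof of Lemma \ref{lem:guides}. Otherwise the $I$--bundle would be a component of $N_0$ other than $N$ itself, and its other end would lie in the inner boundary of a nontrivial compression body. The outer boundary of that compression body would have genus greater than $g$. So every top side is compressible or has a finite guide.

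Choose a fixed guide curve on each top side. By case (i) of that proof, we can write $x=a_1\cdots a_rx'$, where each $a_j$ is supported in the compression body $V_j$ of a single top side and $x'$ takes the chosen curves into a fixed finite set. Split the page accordingly. The copy with gluing map $x'$ is a marked page. For the copy with gluing map $a_j$, substitute a disjoint union of handlebodies. One of these is obtained by filling the inner boundary of $V_j$ with fixed handlebodies, and has gluing map $a_j$. The others fill the remaining sides and have the identity as gluing map.
\end{proof}

\subsection{Layouts}\label{sec:layouts}
Assume that $X$ is as in Lemma \ref{lem:pages}. Thicken the product pages with top sides, and let $E$ be their union with the neighborhoods of the top components of the binding. Then $E$ is a bundle whose fiber $\Sigma$ is the closed surface of genus $g$. Its base $R$ is a standard surface without closed components, possibly disconnected or non-orientable. The curve graphs of the fibers form a flat bundle over $R$. A \emph{label} at a point of $R$ is a curve in the fiber over that point. The \emph{length} of a path between labeled points is the distance in $\Ccal(\Sigma)$ between the labels, after one is carried along the path.

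Thicken each free page $H$ to $H\times I$. This meets $E$ over an arc of $\partial R$, which we call a \emph{free arc}. Label each end of the arc by a vertex of the guide of $H$ that is standard in the adjacent sector, and choose a geodesic between the two labels. Each top side of a marked page lies over a point of $\partial R$, which we label by its curve. On each circle of $\partial R$ that is still unlabeled, label one point by a curve that is standard in the adjacent sector. Let $V$ be the set of labeled points. If two consecutive points of $V$ do not bound a free arc, their labels are standard in the same sector and so have finite intersection number.

A \emph{strip} is either an annulus in the interior of $R$, or a rectangle that meets $\partial R$ in two opposite sides contained in free arcs. These two sides are its \emph{rails}. The other two sides of a rectangle, or the boundary circles of an annulus, are its \emph{ends}. We require that no end bounds a disk, or cuts off a disk together with part of a single free arc. Two strips are \emph{parallel} if they are separated by a further annulus or rectangle of this kind.

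A \emph{layout} consists of the following data.
\begin{itemize}
\item A family of disjoint strips, no two of them parallel.
\item A graph $\Gamma$ that contains $\partial R$ and all ends, misses the interiors of the strips, and cuts each component of the complement of the strips into a single disk, called a \emph{polygon}. The vertices of $\Gamma$ are the points of $V$ and the points of valence at least three, and there are no leaves.
\item Labels at the vertices, extending those on $V$, such that the labels along a free arc lie in order on its geodesic.
\end{itemize}
The number of strips is bounded in terms of $(R,V)$. By an Euler characteristic count, the number of edges is then at most a fixed number $e$.

Geodesic polygons with at most $2e$ sides in $\Ccal(\Sigma)$ are approximated by trees with a fixed additive error. A closed path in a tree crosses each segment in both directions. So there is a fixed $D$ with the following property. If such a polygon has a side of infinite length, then two different sides contain segments $I$ and $J$ of the same infinite length, running in opposite directions around the polygon, with $d(I(s),J(s))\leq D$ for all $s$.

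\begin{lemma}\label{lem:layout}
There is a layout in which every edge other than a rail has finite length.
\end{lemma}
\begin{proof}
Consider the layouts in which every end has total length at most $3D$. There is such a layout, with no strips. Choose one that minimizes the total length of the edges other than rails, and suppose that one of these edges has infinite length. Choose a geodesic for each edge, using the given geodesics along free arcs. The boundary of the adjacent polygon becomes a geodesic polygon, so we obtain segments $I$ and $J$ as above. Each of them lies on a free arc, or on an interior edge that is not part of an end. We label points of $I$ and $J$ by the corresponding curves. Since the segments run in opposite directions, chords of the polygon from $I(s)$ to $J(s)$, for distinct $s$, can be drawn disjointly. Each chord has length at most $D$.

\emph{Case 1: both segments lie on free arcs.} Add the chords at their two ends, and declare the rectangle between them to be a strip. Neither chord cuts off a disk together with part of a single free arc. If one did, the outer chord would join two points at infinite distance on the geodesic of that arc.

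\emph{Case 2: the segments lie on the two sides of one interior edge, and $J$ is a translate of $I$ along this edge by at most $2D$.} Take two points at infinite distance in the overlap. For each of them, add a chord joining its two copies on the boundary of the polygon. These chords are loops of length at most $3D$ that bound an annulus. Declare it to be a strip, and delete the part of the edge inside it. The core of the annulus meets the old graph once, so it cannot bound a disk, for otherwise that graph would have a leaf.

\emph{Case 3: neither of the above holds.} We may assume that $I$ lies on an interior edge. We can pass to corresponding subsegments of length $2D+1$ that do not overlap in $\Gamma$. Add the chords at their ends, and delete the subsegment of $I$. This merges the rectangle between the chords with a different disk, so all complementary regions outside the strips are still disks.

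In each case the total length has dropped. If a new strip is parallel to an old one, merge them and discard everything between them. Then delete interior edges until each component contains a single polygon, prune the leaves, and forget the vertices of valence two outside $V$. None of this raises the total length or the length of an end. We have found a shorter layout, which is a contradiction.
\end{proof}

\subsection{Building a movie}

\begin{proposition}\label{prop:lower}
A book of genus $g\geq1$ is equivalent to the trace of a closed long movie of genus less than $g$.
\end{proposition}
\begin{proof}
Apply Lemmas \ref{lem:pages} and \ref{lem:layout}. By Lemma \ref{lem:guides}(1), we can move the label of each vertex on a free arc a finite distance so that it lies in the guide, without changing the labels on $V$. Along each edge of $\Gamma$ other than a rail, choose a chain between the labels of its endpoints. On an edge of $\partial R$ outside the free arcs, use the chain formed by the two labels.

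We build $X$ from the empty template in four stages. Every face will be either part of a layer of $\Sigma$ or a copy of a binding component that is not top. So all faces will have genus less than $g$.

\emph{Stage 1: separate pieces.} We build the following pieces, with the stated faces in their boundaries.
\begin{enumerate}[label=(\alph*)]
\item The sectors. Their faces are the layers of the adjacent labels in $V$ and the sides of pages that are not top. These data are standard.
\item The part $\Sigma\times D^2$ of $E$ near each interior vertex of $\Gamma$ that is not on a strip. It carries the layer of the label, and is standard.
\item The part $H\times I$ of a thickened free page along each edge on a free arc that is not a rail. Its boundary is the double of $H$, and it carries the layers of the chain of that edge. To build it, start with $H\times I$ and the layer of one guide curve, which is standard. This curve and the given chain are both admissible chains for the face $\Sigma$ in the double. So Lemma \ref{lem:two} provides a long step from one to the other.
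\item The part of $E$ over each strip, together with the parts of the thickened free pages along its rails, if it has any. This is a product $Y\times I$, and each boundary component carries the layers of the chain along the corresponding end. Here $Y$ is a template with the single face $\Sigma$. Its block is a pair of free pages if the strip is a rectangle, and is $\Sigma\times I$ if the strip is an annulus. The block is normal and both chains are admissible. Build $Y\times I$ with the first chain on both boundary components, by Lemma \ref{lem:product}. Then change one of them to the second chain by the long step of Lemma \ref{lem:two}.
\end{enumerate}

\emph{Stage 2: pages.} We glue the pieces along the marked pages, the pages without top sides, and the copies of free pages at the vertices on free arcs. Each such 3--manifold $Q$ appears twice in the boundary built so far. Each copy is cut off by faces, except along annuli around the curves on its top sides. The gluing map matches these curves. Since each copy of $Q$ meets the rest of the block only along annuli, the block together with the two copies and their identification is standard. Hence attaching $Q\times I$ is a movie.

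\emph{Stage 3: interior edges.} We attach the part of $E$ near each interior edge of $\Gamma$ that is not part of an end. Duplicate the layer at one endpoint of the edge. At the other endpoint, insert the chain of the edge followed by its reverse. These are elementary moves, by Lemma \ref{lem:layers}(b). We now have two products $\Sigma\times I$, each lying between two layers of one curve, and the edge identifies them in a way that matches these curves. Glue them as in Stage 2.

\emph{Stage 4: polygons and the rest of the binding.} Each polygon gives a boundary component $\partial(\Sigma\times D^2)$ that carries the layers of a cyclic chain. By Lemmas \ref{lem:chains} and \ref{lem:layers}(b), elementary moves reduce this chain to a single curve, whose layer is then removable. Erase it and attach $\Sigma\times D^2$. Each remaining boundary component surrounds a component of the binding that is not top, and carries parallel copies of that surface. Erase these one at a time, and attach the neighborhood of that component.

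We have reached the empty template, and the trace is $X$.
\end{proof}

\begin{theorem}\label{thm:books}
Every book is trivial.
\end{theorem}
\begin{proof}
We induct on the genus. If it is zero, do surgery on the binding, replacing each $S^2\times D^2$ by $B^3\times S^1$. The pages become closed and the sectors remain standard, so the book is trivial by Lemma \ref{lem:standard}.

Suppose that all books of genus less than $g$ are trivial. By Proposition \ref{prop:movie-book}, closed movies of genus less than $g$ have trivial traces. By Proposition \ref{prop:long}, so do closed long movies of genus less than $g$. Proposition \ref{prop:lower} now shows that all books of genus $g$ are trivial.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bounds on stabilization numbers}

We return to individual manifolds, and ``finite'' has its usual meaning again.

\begin{theorem}\label{thm:main}
For all $g$ and $n$ there is a number $k$ such that every closed simply connected 4--manifold $X$ with a genus--$g$ $n$--section has $u(X)\leq k$. The same bound holds if $X$ is simply connected and is obtained by surgery on at most $g$ circles from a manifold with such a multisection.
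\end{theorem}
\begin{proof}
Otherwise there are manifolds $X_i$ as in the statement with $u(X_i)\geq i$. The multisected manifolds from which they are obtained form a book, which is trivial by Theorem \ref{thm:books}. The sequence $(X_i)$ differs from this book by at most $g$ surgeries, so it is trivial as well. By Proposition \ref{prop:catalyst}, the numbers $u(X_i)$ are bounded on an infinite set of indices. This is a contradiction.
\end{proof}

\begin{remark}
The dependence on $n$ can be replaced by dependence on the Euler characteristic. If the sector $X_j$ has $k_j$ 1--handles, then $\chi=2-2g+\sum_j(g-k_j)$. A sector with $k_j=g$ is a product and can be deleted.
\end{remark}

\begin{corollary}\label{cor:wall}
For every $g$ there is a number $k$ such that any two homeomorphic closed simply connected 4--manifolds of trisection genus at most $g$ become diffeomorphic after adding $k$ copies of $\CP\#\CPb$. If they are not spin, the same holds with $S^2\times S^2$.
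\end{corollary}
\begin{proof}
Orient the manifolds compatibly. By Theorem \ref{thm:main}, both become connected sums of copies of $\CP$ and $\CPb$, with the same $b^+$ and $b^-$. For a simply connected manifold that is not spin, adding $\CP\#\CPb$ has the same effect as adding $S^2\times S^2$ \cite{Wall2}.
\end{proof}

\begin{corollary}\label{cor:bound}
For every $g$ there is a number $k$ such that every closed oriented 4--manifold with signature zero and trisection genus at most $g$ bounds a 5--manifold with at most $k$ handles.
\end{corollary}
\begin{proof}
The fundamental group has at most $g$ generators, so at most $g$ surgeries on circles kill it. Adding $\CP\#\CPb$ is also a surgery on a circle. By Theorem \ref{thm:main}, a bounded number of surgeries therefore leads to $r(\CP\#\CPb)$, with $r$ bounded in terms of $g$. This manifold bounds a 5--manifold with one 0--handle and $r$ 2--handles. Take the union of this 5--manifold with the trace of the surgeries.
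\end{proof}

In the last statement, 1--handles and unknotted surfaces are as in \cite[Sec 2]{AE}. In particular, a 1--handle need not preserve orientability.

\begin{theorem}\label{thm:surfaces}
For all $b$ and $n$ there is a number $k$ with the following property. If a connected surface $F\subset S^4$ has a $b$--bridge $n$--section, then adding at most $k$ 1--handles to $F$ gives a surface whose double branched cover is diffeomorphic to that of an unknotted surface.
\end{theorem}
\begin{proof}
The bridge multisection lifts to a genus--$(b-1)$ $n$--section of the double branched cover. The group of $F$ is generated by $b$ meridians, so we can make it cyclic by adding $b-1$ 1--handles. The double branched cover $X$ of the resulting surface is simply connected. Each 1--handle changes the cover by surgery on a circle, namely the preimage of its core arc. So Theorem \ref{thm:main} bounds $u(X)$ in terms of $b$ and $n$.

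Now add $u(X)+1$ trivial non-orientable 1--handles. Each one is a connected sum with two unknotted projective planes of opposite Euler numbers, and so adds $\CP\#\CPb$ to the cover. The cover becomes a connected sum of copies of $\CP$ and $\CPb$. This is the double branched cover of a connected sum of unknotted projective planes.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
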